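\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sens}{\operatorname{sens}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:\ }
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theor*}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\title{Depth Lower Bounds for Broadcasting on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

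\begin{document}

\begin{abstract}
Broadcasting on trees has been proposed as a data model for which inference requires depth, with the Kesten--Stigum bound marking the point where shallow methods stop working. Huang and Mossel showed that below this bound, polynomials of degree $N^c$ in the $N$ leaves are asymptotically uncorrelated with the root. This rules out shallow networks with polynomial activations of bounded degree. They left open the case of ReLU and majority gates.

We prove unconditional depth lower bounds for such gates, for every ergodic chain below the Kesten--Stigum bound. Consider a network of depth $k$ with arbitrary connectivity, arbitrary Lipschitz or bounded activations, and a small Gaussian noise at each neuron. If its spectral norm, its inverse noise level and the logarithm of its size are at most $N^{C^{-k}}$, then it cannot guess the root. Thus $\Omega(\log\log N)$ layers are necessary at polylogarithmic norm and precision, whereas one neuron suffices above the bound. For activations such as tanh and GELU, we rule out constant depth with no noise in the hidden layers. For one hidden layer, we prove an exponential lower bound with neither noise nor a norm constraint.

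These results are at the limit of what can be shown without new circuit lower bounds. Improving the order $\log\log N$, removing the noise for ReLU gates, or allowing arbitrary polynomial norms would each separate $\TC$ from $\NC$.
\end{abstract}

\maketitle

\section{Introduction}

\para{Broadcasting on Trees.}
The root of a $d$-ary tree receives a random label, and each child draws its label from that of its parent through a transition matrix $M$. The task is to guess the root from the $N$ leaves. Let $\lambda$ be the second largest modulus of an eigenvalue of $M$. When $d\lambda^2>1$, a weighted count of the leaves is informative \cite{KS66}. Below this \emph{Kesten--Stigum} (KS) bound, counts carry no information \cite{MP03}. Nevertheless, for many chains Belief Propagation (BP) still finds the root by working through the tree one level at a time \cite{Mos01,Sly11}.

\para{Degree vs.\ Depth.}
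Mossel \cite{Mos16} suggested this model as a natural distribution on which one might prove that inference needs depth. Moitra, Mossel and Sandon \cite{MMS20} conjectured that the problem is $\NC$-complete below the KS bound whenever it is solvable, and they proved this for one chain. Completeness yields a depth lower bound only under the unproved assumption $\TC\ne\NC$.

The unconditional evidence has come from polynomials. After work of Koehler and Mossel \cite{KM22} on the case $\lambda=0$, Huang and Mossel \cite{HM24,HM25} proved that degree $N^{\Omega(1)}$ is needed everywhere below the bound. They deduced a depth lower bound for networks whose activations are polynomials of bounded degree. For ReLU and majority gates, they offered their theorem only as a conjectural indication that depth is required.

\para{Our Contribution.}
We prove that depth is required for these gates, under two quantitative conditions. The weights have bounded spectral norm, and the network must tolerate a small Gaussian perturbation of its biases.

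\begin{theor*}[Informal]
For every ergodic chain below the KS bound there is a constant $C$ with the following property. A network of depth $k$ with ReLU, majority, or any other Lipschitz or bounded gates cannot guess the root if it has spectral norm at most $N^{C^{-k}}$, noise level at least $N^{-C^{-k}}$, and at most $\exp(N^{C^{-k}})$ neurons.
\end{theor*}

There is no restriction on fan-in or fan-out, and skip connections are allowed. The networks in question are strong enough to be meaningful on both sides of the threshold. Above the KS bound, one neuron of vanishing norm succeeds. For every chain, depth $O(\log N)$ and polylogarithmic norm give the Bayes-optimal guess. For some chains with $\lambda=0$, a deep ReLU network succeeds although each of its layers is a contraction. So the obstruction is depth itself, and not size or Lipschitz constant.

\para{The Limits of the Result.}
At polylogarithmic norm and precision, we show that the necessary depth lies between $\log\log N$ and $\log N$, up to constants. We do not close this gap, and we do not remove the two conditions. We prove instead that improving the order of the lower bound, or removing either condition, would imply $\TC\neq\NC$. Two cases escape this barrier and are treated here as well: smooth activations need no hidden noise, and networks with one hidden layer need neither condition.

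\subsection{Additional Background}
Exponential separations between one and two hidden layers are due to Eldan and Shamir \cite{ES16} and Daniely \cite{Dan17}. Separations at larger depths include those of Telgarsky \cite{Tel16} and Safran \cite{Saf26}. They use specially constructed targets for which the Lipschitz constant times the diameter of the domain is superpolynomial. See also Krishnan and Mossel \cite{KrM26} for ReLU networks with binary inputs. For well-behaved targets, depth lower bounds for unrestricted networks meet barriers from circuit complexity \cite{VRPS21}. The two restrictions we impose are standard ones. Spectral norms control generalization \cite{BFT17}, and Gaussian noise at the neurons is a classical model of analog computation \cite{MS99}.

For hierarchical data, \cite{MMS20} contains an $\mathsf{AC}^0$ lower bound for the Ising model, which holds on both sides of the KS bound. Li and Mossel \cite{LM25} prove noise sensitivity of hierarchical functions of independent inputs. The random hierarchy model is conjectured to separate deep from shallow networks, and Ren, Dandi, Krzakala and Lee \cite{RDKL26} prove the positive half of that conjecture. We know of no earlier unconditional depth lower bound for non-polynomial activations that sets in exactly at the KS bound.

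\subsection{Definitions and Main Result}
\para{Trees and the Broadcasting Process.}
Let $T$ be a tree with root $\rho$, all of whose leaves lie at depth $\ell$. As in \cite{HM25}, we fix $d,R\ge1$ and assume that every vertex has at most $Rd^j$ descendants $j$ levels below it, for each $j$. Let $L$ be the set of leaves and $N=|L|$. On the $d$-ary tree, $\ell=\log_dN$.

Let $M$ be an irreducible aperiodic transition matrix on $[q]$ with stationary law $\pi$. The process $(X_u)$ starts from $X_\rho\sim\pi$ and evolves by $M$ independently along the edges. We identify a labeling of the leaves with its one-hot encoding $x\in\{0,1\}^{L\times[q]}$. A function of $x$ has \emph{degree} at most $D$ if it is a sum of functions of at most $D$ leaves each.

\begin{defi}[Networks]\label{def:net}
A network of depth $k$ has a set of neurons $I=I_1\sqcup\dots\sqcup I_k$, weight matrices $U$ and $W$, a bias vector $\mathbf b$, activations $\sigma_i:\R\to\R$, and a noise level $\tau$. We require $W_{ij}=0$ unless $j$ lies in an earlier layer than $i$. Let $(\xi_i)_{i\in I}$ be independent standard Gaussians, independent of $X$. The pre-activations $z\in\R^I$, the values $y\in\R^I$ and the output $Y$ satisfy
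\[
 z=Wy+Ux+\mathbf b,\qquad Y=(z_i+\tau\xi_i)_{i\in I_k}.
\]
We consider two kinds of network.
\begin{itemize}
\item In a \emph{noisy} network, $y_i=\sigma_i(z_i+\tau\xi_i)$. Each $\sigma_i$ is either $1$-Lipschitz or a measurable function into $[-1,1]$.
\item In a \emph{smooth} network, $y_i=\sigma_i(z_i)$. Each $\sigma_i$ extends holomorphically to the strip $|\operatorname{Im}t|<1$, with $|\sigma_i'|\le1$ there.
\end{itemize}
The \emph{norm} of the network is the operator norm of the matrix $[U\ W]$. The network is \emph{$\Lambda$-bounded} if its norm is at most $\Lambda$, $1/\Lambda\le\tau\le1$, $|I|\le e^\Lambda$ and $|I_k|\le\Lambda$.
\end{defi}

Without skip connections, the norm is the largest spectral norm of a layer. Noisy networks may use ReLU, threshold and majority gates, or any Boolean function of a weighted sum. Smooth networks may use tanh, sigmoid, softplus, SiLU and GELU, each divided by a constant. In a smooth network the noise affects only the output, where it amounts to asking for a small margin.

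\begin{theor}\label{thm:main}
Suppose $d\lambda^2<1$. There are $C_\star,c>0$, depending only on $(M,d,R)$, such that the following holds for $\ell\ge C_\star$. Let $Y$ be the output on $X_L$ of either
\begin{enumerate}
\item[(i)] a noisy network of depth $k\le c\log\ell$ that is $\exp(\ell/C_\star^{k})$-bounded, or
\item[(ii)] a smooth network of depth $k\le c\sqrt{\log\ell}$ that is $\exp(\ell/C_\star^{k^2})$-bounded.
\end{enumerate}
Then for all $a,b\in[q]$,
\[
 d_{\rm TV}\big(\mathcal L(Y\mid X_\rho=a),\,\mathcal L(Y\mid X_\rho=b)\big)\le e^{-c\ell}.
\]
\end{theor}

\begin{rem}
In particular, no function of $Y$ guesses the root with probability above $\max_a\pi_a+e^{-c\ell}$. An $\exp(\ell^{0.99})$-bounded noisy network therefore needs depth $\Omega(\log\ell)$, which is $\Omega(\log\log N)$ on the $d$-ary tree. Since $\tau\xi$ can be viewed as a perturbation of $\mathbf b$, part (i) applies to every deterministic network whose expected accuracy survives a perturbation of its biases.
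\end{rem}

With one hidden layer, no noise and no norm bound are needed.

\begin{theor}\label{thm:one}
Suppose $d\lambda^2<1$. There is $c=c(M,d,R)>0$ such that the following holds for large $\ell$. Let $f(x)=\sum_j\sigma_j(\langle w_j,x\rangle)$, with arbitrary real vectors $w_j$ and arbitrary functions $\sigma_j$. Let $V$ be the sum over $j$ of the total variation of $\sigma_j$ on the set of values of $\langle w_j,x\rangle$. Then
\[
 \Var\big[\E[f(X_L)\mid X_\rho]\big]\le e^{-c\ell}\Var[f(X_L)]+V^2\exp(-e^{c\ell}).
\]
\end{theor}

For example, a ReLU network with one hidden layer and unit variance can correlate with the root only if its width or one of its weights is at least $\exp(N^{\Omega(1)})$. The next two statements show in what sense Theorem~\ref{thm:main} is sharp.

\begin{prop}\label{prop:upper}
\begin{enumerate}
\item[(a)] On the $d$-ary tree with $d\lambda^2>1$, there is a network with one neuron, $\tau=1$ and norm $o(1)$ for which the distance in Theorem~\ref{thm:main} stays bounded away from $0$ for some $a,b$.
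\item[(b)] For every $M$ and $T$, some $\ell^{O(1)}$-bounded noisy network with threshold gates, depth $O(\ell)$ and $N\ell^{O(1)}$ neurons guesses the root with the Bayes-optimal probability, up to $o(1)$.
\end{enumerate}
\end{prop}

\begin{theor}\label{thm:barrier}
There is an ergodic chain with $q=3$, $\lambda=0$ and $\max_a\pi_a=1/2$ such that, for all large $d$, the following holds on the $d$-ary tree. ReLU networks with $N^{O(1)}$ neurons and three outputs guess the root with probability at least $0.9-o(1)$ using
\begin{enumerate}
\item[(a)] norm at most $1$, noise level $1/\ell$ and depth $O(\ell)$.
\end{enumerate}
If the non-uniform classes $\TC$ and $\NC$ are equal, then for all large $d$ they also do so using
\begin{enumerate}
\item[(b)] norm at most $1$, noise level $1/\ell$ and depth $O(\log\ell)$;
\item[(c)] norm at most $1$ and constant depth, with noise of level $1$ at the outputs only;
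\item[(d)] norm $N^{O(1)}$, noise level $1$ and constant depth.
\end{enumerate}
\end{theor}

\subsection{Proof Overview}
\para{The difficulty.}
One would like to replace each gate by a polynomial and apply \cite{HM25}. The degree needed depends on the range over which the pre-activation fluctuates. A norm bound gives only a range of order $\sqrt N$, which is far too large. No general concentration inequality can help, since by Theorem~\ref{thm:barrier}(a) and its proof, a contracting network can have polynomially large fluctuations below the KS bound.

\para{Overall inductive argument.}
We prove concentration and low degree together, one layer at a time. Let $K_s$ bound the fluctuations of the pre-activations in layer $s$, and let $D_s$ be the degree needed to approximate the first $s$ layers.
\begin{enumerate}
\item \emph{Concentration gives low degree.} For noisy networks, $D_s=D_{s-1}K_s^5$ suffices.
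\item \emph{Low degree gives concentration.} We may take $K_{s+1}=D_s^{O(1)}$.
\end{enumerate}
For the second implication, we reveal the labels level by level. A function of degree $D$ barely notices a label at height much greater than $\log D$, so its variance stops growing at that height. At lower heights the variance grows by at most a constant factor per level. The total is $D^{O(1)}$, whatever the depth of the tree.

Together these give $D_s=D_{s-1}^{O(1)}$. The degree stays below $N^c$ for about $\log\log N$ layers.

\para{Discontinuous gates.}
The lowest heights require a bound on $\sum_j(F(x)-F(x^j))^2$, where $F$ is the mean of a pre-activation and the $x^j$ are local changes of the input. The noise bounds the Euclidean gradient of $F$. That is not enough, because the differences involve the gradient at different points. We make a random fraction $p$ of the coordinates continuous, cancel the resulting drift by adjusting the biases, and let $p\to0$ using Markov's inequality for polynomials.

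\para{Comparison to Prior Works.}
The degree bound of \cite{HM25} is used as a black box, and it is the only place where the assumption $d\lambda^2<1$ enters. Approximating activations by polynomials is a standard device; see for example \cite{GKKT17}. Level-by-level variance estimates come from the study of Glauber dynamics on trees \cite{BKMP05,MSW04}. The concentration inequality of \cite{Shr19} covers all Lipschitz functions under a contraction hypothesis on the channel. Ours holds in the whole KS regime because it is restricted by degree. Our use of Markov's inequality follows the idea of Nisan and Szegedy \cite{NS94}. The exponent $C^{-k}$ resembles the wire bound of \cite{IPS97}, and Theorem~\ref{thm:barrier} is in the spirit of the bootstrapping results \cite{AK10,CT19}.

\section{Basic Notations, Properties, and Parameter Settings}

Constants $C,c>0$ depend only on $(M,d,R)$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

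Let $L_h$ be the set of vertices at height $h$, so that $L_0=L$. Let $L(u)$ be the set of leaves below $u$, and let $\mu_{u,a}$ be the law of $X_{L(u)}$ given $X_u=a$. For $\zeta\in[q]^{L_h}$ put
\[
 \mu_\zeta=\bigotimes_{u\in L_h}\mu_{u,\zeta_u}.
\]
Two such configurations are \emph{neighbors} if they differ in at most one coordinate. We write $\mu_a=\mu_{\rho,a}$, and $\Var_{u,a}$, $\Var_\zeta$, $\Var_a$ for the corresponding variances. Fix $r\ge1$ such that $M^r$ has positive entries.

\subsection{The low-degree input}
The following is the form in which the main result of \cite{HM25} is proved; see Section 2.2 there.

\begin{theor}[Huang--Mossel]
Suppose $d\lambda^2<1$. There are $\varepsilon_0>0$ and numbers $h_j\le C(j+1)$ with the following property. Let $u$ have height $h\ge h_j$, let $\bar\mu=\sum_a\pi_a\mu_{u,a}$, and let $f,g$ be functions of $x_{L(u)}$ of degree at most $2^j$. Then for every $a$,
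\[
 |\mu_{u,a}(fg)-\bar\mu(fg)|\le e^{-\varepsilon_0(h-h_j)}\,\bar\mu(f^2)^{1/2}\,\bar\mu(g^2)^{1/2}.
\]
\end{theor}

Put $\varepsilon=\varepsilon_0/2$. For $D\ge2$ put $h(D)=\lceil C_0\log D\rceil$. We choose $C_0\ge1$ so large that $h(D)\ge\max\{r,2h_{\lceil\log_2D\rceil}\}$ and $e^{-\varepsilon h(D)}\le1/8$. If $u$ has height $h\ge h(D)$ and $f$ has degree at most $D$, then
\begin{equation}\label{eq:HM}
 (\mu_{u,a}f-\mu_{u,b}f)^2\le e^{-\varepsilon h}\Var_{u,a}f\qquad\text{for all }a,b.
\end{equation}
Indeed, normalize so that $\bar\mu f=0$ and $\bar\mu f^2=1$, and let $\delta=e^{-\varepsilon h}$. Taking $g=1$ bounds the left side by $4\delta^2\le\delta/2$. Taking $g=f$ then gives $\Var_{u,a}f\ge1-\delta-\delta^2\ge1/2$.

\subsection{Subgaussian variables}
A random variable $Z$ is \emph{$K$-subgaussian} if $\E e^{\theta(Z-\E Z)}\le e^{K^2\theta^2/2}$ for all real $\theta$. A random vector is $K$-subgaussian if its inner product with every unit vector is. We use the following standard facts; see \cite{BLM13}, and for (c) the proof of Theorem 6.7 there.

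\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] A $K$-subgaussian variable satisfies $\Var Z\le K^2$ and $\|Z-\E Z\|_p\le CK\sqrt p$ for $p\ge1$. A $K$-subgaussian vector in $\R^n$ satisfies $\E\exp(|Z-\E Z|^2/(8K^2))\le(4/3)^{n/2}$.
\item[(b)] Subgaussian constants are subadditive under sums. If $Z$ is $K$-subgaussian given $\mathcal F$ and $\E[Z\mid\mathcal F]$ is $K'$-subgaussian, then $Z$ is $\sqrt{K^2+K'^2}$-subgaussian.
\item[(c)] Let $g$ be a function of independent variables $\omega_j$. Suppose $\sum_j(g(\omega)-g(\omega^j))^2\le K^2$ whenever each $\omega^j$ differs from $\omega$ only in coordinate $j$. Then $g$ is $K$-subgaussian.
\item[(d)] A $K$-Lipschitz function of a standard Gaussian vector is $K$-subgaussian.
\end{enumerate}
\end{fact}

\subsection{Parameter settings}\label{sec:param}
We may assume $\tau=1$. In a noisy network, divide $U,W,\mathbf b$ by $\tau$ and replace $\sigma_i(t)$ by $\sigma_i(\tau t)$. In a smooth network, divide only the rows indexed by $I_k$. This at most squares the bound on the norm. So in the proof of Theorem~\ref{thm:main} the network is $\Lambda$-bounded with $\tau=1$, where
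\begin{equation}\label{eq:Lambda}
 \log\Lambda=2\ell/C_\star^{k}\ \text{ in case (i)},\qquad \log\Lambda=2\ell/C_\star^{k^2}\ \text{ in case (ii)}.
\end{equation}
Once $C_\star$ is fixed, we take $c$ so small that $\Lambda\ge e^{\sqrt\ell}$. Hence we may assume that $\Lambda$ exceeds any given constant, and that $e^\ell$ and $Ne^{\varepsilon\ell}$ are at most $e^\Lambda$.

\para{Organization of the paper.}
Part I (Section~\ref{sec:I}) concerns networks and does not involve the tree. Part II (Section~\ref{sec:II}) concerns the tree and does not involve networks. Section~\ref{sec:main} combines them. Section~\ref{sec:one} proves Theorem~\ref{thm:one}, and Section~\ref{sec:upper} proves Proposition~\ref{prop:upper} and Theorem~\ref{thm:barrier}.

\section{Part I: Networks in an External Field}\label{sec:I}

In this section we replace $Ux+\mathbf b$ by a \emph{field} $\beta\in\R^I$, so that $z=Wy+\beta$. All networks are noisy or smooth, with $\tau=1$, $\|W\|\le\Lambda$ and $|I|\le e^\Lambda$, where $\Lambda$ is large. Each row of $W$ therefore has $\ell_1$ norm at most $\Lambda e^{\Lambda/2}$.

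In a network of depth $t$, a \emph{statistic} is a variable $f=\langle v,y\rangle$ with $|v|\le1$. A \emph{test} is a variable $f=G(z_J+\xi_J)$ with $J\subseteq I_t$, $|J|\le\Lambda$ and $|G|\le1$. In both cases, $F(\beta)$ denotes the mean of $f$ over the noise.

\subsection{Concentration gives low degree}

\begin{defi}
Fix $m\in\R^I$ and $\Lambda\le K_1\le\dots\le K_t$. A random field $\beta$, independent of the noise, is \emph{centered} if for each $s\le t$ the vector $z_{I_s}$ is $K_s$-subgaussian and $|\E z_i-m_i|\le K_s$ for all $i\in I_s$. Put
\begin{equation}\label{eq:D}
 D_t=\Lambda\prod_{s\le t}K_s^5\ \text{ for noisy networks},\qquad D_t=(\Lambda K_t)^{12^t}\ \text{ for smooth networks}.
\end{equation}
\end{defi}

\begin{lemma}\label{lem:approx}
Suppose $D_t\le e^\Lambda$. For every statistic or test, there is one polynomial $P$ of degree at most $D_t$ such that $\|F(\beta)-P(\beta)\|_2\le e^{-5\Lambda}$ for every centered field $\beta$.
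\end{lemma}

\begin{proof}
\step{Setup}
Let $\tilde z=z-m$ and $\tilde\sigma_i(s)=\sigma_i(m_i+s)-\sigma_i(m_i)$. Let $\tilde y=y-\sigma(m)$ and $\tilde\beta=\beta+W\sigma(m)-m$, where $\sigma(m)=(\sigma_i(m_i))_i$. Then $\tilde z=W\tilde y+\tilde\beta$ and $|\tilde\sigma_i(s)|\le2+|s|$.

For a centered field and $i\in I_s$, the $L^p$ norms of $\tilde z_i$ and $\tilde y_i$ are at most $CK_s\sqrt p$. Since $K_s\le e^{\Lambda/5}$, we have for $p\le4e^\Lambda$
\begin{equation}\label{eq:moments}
 \|\tilde z_i\|_p,\ \|\tilde y_i\|_p\le e^{\Lambda},\qquad\|\tilde\beta_i\|_p\le e^{2\Lambda}.
\end{equation}

Say that a polynomial has \emph{complexity} $n$ if its degree is at most $n$ and the $\ell_1$ norm of its coefficients is at most $e^{\Lambda n}$. Let $Q$ be a polynomial of complexity $n\le e^\Lambda$ in $\tilde\beta$ and the values $\tilde y$ of layers $1,\dots,s$. Write $K=K_s$. We will replace $Q$ by a polynomial $Q'$ that does not involve the values of layer $s$, such that
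\begin{equation}\label{eq:step}
 \big\|\E[Q-Q'\mid\beta]\big\|_2\le e^{-6\Lambda}\qquad\text{for every centered field}.
\end{equation}

\step{Removing a noisy layer}
A monomial of $Q$ has the form $Z\cdot G(\tilde z_J+\xi_J)$. Here $Z$ is a monomial in $\tilde\beta$ and earlier values, $J\subseteq I_s$ has at most $n$ elements, and $G$ is a product of at most $n$ functions $\tilde\sigma_j$. Averaging over $\xi_J$ turns it into $Z\bar G(\tilde z_J)$, where $\bar G(w)=\E G(w+\xi_J)$.

Let $H_\alpha$ be the orthonormal Hermite polynomials on $\R^J$, and expand
\[
 G(w)=\sum_\alpha g_\alpha H_\alpha\big(w/\sqrt{1+16K^2}\big).
\]
By H\"older's inequality, $\|G\|:=(\sum g_\alpha^2)^{1/2}\le(CK\sqrt n)^n\le e^{\Lambda n}$. With $\gamma=4K/\sqrt{1+16K^2}$ we have
\[
 \bar G(w)=\sum_\alpha\gamma^{|\alpha|}g_\alpha H_\alpha(w/(4K)).
\]
Let $S$ be the part of this sum with $|\alpha|\le n':=\Lambda^2K^2n$. The Cauchy--Schwarz inequality and Mehler's formula give
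\[
 |\bar G(w)-S(w)|^2\le\|G\|^2\gamma^{n'}\sum_\alpha\gamma^{|\alpha|}H_\alpha(w/(4K))^2
 \le\|G\|^2\gamma^{n'}(17K^2)^{n/2}e^{|w|^2/(32K^2)}.
\]
By Fact~\ref{fact}(a), $\E e^{|\tilde z_J|^2/(16K^2)}\le(4/3)^{n/2}e^{n/8}\le e^n$. Also $\gamma^2\le e^{-1/(17K^2)}$. Therefore
\[
 \|\bar G(\tilde z_J)-S(\tilde z_J)\|_4\le\exp(2\Lambda n-\Lambda^2n/68).
\]
By \eqref{eq:moments}, $\|Z\|_4\le e^{2\Lambda n}$. Define $Q'$ by replacing each monomial with $Z\cdot S(\tilde z_J)$. The total error is at most $\exp(5\Lambda n-\Lambda^2n/68)$, which proves \eqref{eq:step}.

The coefficients of $H_\alpha$ have $\ell_1$ norm at most $2^{|\alpha|}$, and $S$ involves at most $4^{n'}$ indices $\alpha$. So the coefficients of $S$ have $\ell_1$ norm at most $4^{n'}\|G\|$. Substituting $\tilde z=W\tilde y+\tilde\beta$ multiplies this by at most $(1+\Lambda e^{\Lambda/2})^{n'}$. Hence $Q'$ has complexity $2n'\le K^5n$.

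\step{Removing a smooth layer}
Let $B=(Kn)^7$ and $n'=\lfloor(Kn)^{10}\rfloor$. The Bernstein ellipse of $[-B,B]$ with parameter $1+1/(2B)$ lies in the strip of holomorphy, and $|\tilde\sigma_j|\le2B$ inside it. By \cite[Theorem 8.2]{Tre13}, there is a polynomial $S_j$ of degree at most $n'$ such that
\[
 |\tilde\sigma_j-S_j|\le8B^2\big(1+\tfrac1{2B}\big)^{-n'}\le e^{-\Lambda^2n}\quad\text{on }[-B,B].
\]
In particular $|S_j|\le2B$ there. By the extremal property of Chebyshev polynomials, $|S_j(w)|\le2B(2|w|/B)^{n'}$ for $|w|>B$. Thus for all real $w$,
\[
 |\tilde\sigma_j(w)-S_j(w)|\le e^{-\Lambda^2n}+3B(2|w|/B)^{n'}.
\]
Since $\|\tilde z_j\|_{2nn'}\le CK\sqrt{nn'}\le B/6$, we get $\|\tilde y_j-S_j(\tilde z_j)\|_{2n}\le2e^{-\Lambda^2n}$.

Define $Q'$ by substituting $S_j(\tilde z_j)$ for each $\tilde y_j$ with $j\in I_s$. Replacing one factor at a time and using H\"older's inequality and \eqref{eq:moments}, we obtain $\|Q-Q'\|_2\le2n\exp(3\Lambda n-\Lambda^2n)$. This proves \eqref{eq:step}. Expanding in Chebyshev polynomials on $[-1,1]$ shows that the coefficients of $S_j$ have $\ell_1$ norm at most $CB(1+\sqrt2)^{n'}\le4^{n'}$. After the substitution $\tilde z=W\tilde y+\tilde\beta$, the polynomial $Q'$ has complexity $nn'\le(Kn)^{11}$.

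\step{Conclusion}
Up to an additive constant, a statistic has complexity $\Lambda$. A test is handled in its first step exactly as a noisy monomial with $Z=1$ and $n=\Lambda$. Remove the layers $t,t-1,\dots,1$ in turn. In a noisy network the complexity is multiplied by $K_s^5$ at each step. In a smooth network, $K_tn$ is at most raised to the power $12$. We end with a polynomial in $\beta$ of degree at most $D_t$, and the total error is at most $te^{-6\Lambda}\le e^{-5\Lambda}$. No step of the construction depends on the law of $\beta$.
\end{proof}

\subsection{Sensitivity to the field}
Put $\kappa_t=\Lambda^{60^t}$.

\begin{prop}\label{prop:sens}
Suppose $\kappa_t\le e^\Lambda$. Let $f$ be a statistic of a network of depth $t$, and let $\beta\in\R^I$ be deterministic.
\begin{enumerate}
\item[(a)] In the field $\beta$, the variable $f$ is $\kappa_t$-subgaussian.
\item[(b)] If the matrix $A$ has columns $a_1,\dots,a_n$, with $n\le e^\Lambda$ and $\|A\|\le\Lambda^2$, then
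\[
 \sum_j\big(F(\beta+a_j)-F(\beta)\big)^2\le\kappa_t^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $t=0$ there are no neurons and nothing to prove. Let $t\ge1$ and $\kappa=\kappa_{t-1}$.

\step{Smooth networks}
Here $f$ is deterministic, so (a) is trivial. Let $J_s$ be the matrix with columns $y(\beta+a_j)-y(\beta)$, with the rows of layers beyond $s$ set to zero. We show by induction that $\|J_t\|\le\kappa_t$, which implies (b). The pre-activations change by $\Delta=WJ_{t-1}+A$, and $\|\Delta\|\le2\kappa^2$. Cauchy's estimate gives $|\sigma_i''|\le1$ on $\R$, so
\[
 |(J_t)_{ij}-\sigma_i'(z_i)\Delta_{ij}|\le\Delta_{ij}^2.
\]
All row and column sums of $(\Delta_{ij}^2)$ are at most $\|\Delta\|^2$. By Schur's test, $\|J_t\|\le\|\Delta\|+\|\Delta\|^2\le\kappa_t$.

From now on the network is noisy, and we assume (a) and (b) for all smaller depths. As $f$ is a function of $\beta+\xi$ of at most linear growth, $F$ is smooth and $\nabla F=\E[\xi(f-\E f)]$. By Bessel's inequality,
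\begin{equation}\label{eq:grad}
 |\nabla F(\beta)|^2\le\Var f.
\end{equation}

\step{Proof of (a)}
Condition on the values $y^1$ of the first layer. The other layers form a network of depth $t-1$ in a field $\beta'+W'y^1$, where $\|W'\|\le\Lambda$. So $f$ is conditionally $\kappa$-subgaussian, and its conditional mean has the form
\[
 \Psi(y^1)=\langle v^1,y^1\rangle+F'(\beta'+W'y^1),
\]
where $F'$ is the mean of a statistic of that network. By \eqref{eq:grad}, $\Psi$ is $(1+\Lambda\kappa)$-Lipschitz.

Split the first layer into the neurons with $1$-Lipschitz activations and the remaining ones, which are bounded. Given the bounded neurons, $\Psi$ is $(1+\Lambda\kappa)$-subgaussian by Fact~\ref{fact}(d). Changing the bounded values one at a time moves the field by the columns of a matrix of norm at most $2\Lambda$. By (b) at depth $t-1$, the resulting changes of $\Psi$ have Euclidean norm at most $2+\kappa$. This bound persists after averaging over the Lipschitz neurons. Facts~\ref{fact}(b) and (c) now show that $f$ is $2\Lambda\kappa$-subgaussian. This proves (a). By \eqref{eq:grad}, it also gives
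\begin{equation}\label{eq:grad2}
 |\nabla F|\le2\Lambda\kappa\quad\text{everywhere}.
\end{equation}

\step{Proof of (b), a family of centered fields}
Let $m$ be the mean of $z$ in the field $\beta$, and put $K_s=\kappa_{s-1}^4$. Then \eqref{eq:D} gives $D_s\le\kappa_{s-1}^{22}$. Put $E_1=1$ and $E_{s+1}=D_sE_s$, so that $E_{t+1}\le\kappa^{23}$.

Consider any field of the form $\beta''+A\omega$, where $\beta''$ is deterministic and the $\omega_j\in[0,1]$ are independent. By the induction hypothesis and Facts~\ref{fact}(b) and (c), each statistic of the first $s-1$ layers is $2\kappa_{s-1}$-subgaussian. So $z_{I_s}$ is subgaussian with constant $2\Lambda\kappa_{s-1}+\Lambda^2\le K_s$. Moreover, by (b) at depth $s-1$, changing the law of one $\omega_j$ moves each $\E z_i$, $i\in I_s$, by at most $\Lambda\kappa_{s-1}+\Lambda^2\le K_s-1$.

For $p\in[0,1]$, let $\E_p$ refer to independent $\omega_j$ that equal $0$ with probability $1-p$ and are otherwise uniform on $[0,1]$. We construct polynomials $c_i(p)$ with $c_i(0)=0$, of degree at most $E_s$ for $i\in I_s$, such that in the field
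\[
 \beta_p=\beta+c(p)+A\omega
\]
we have $|\E_pz_i-m_i|\le1$ for all $i$ and $p$.

Suppose this has been done for the layers before $s$. Then $\beta_p$ is centered for the network formed by those layers. For $i\in I_s$,
\[
 \E_pz_i-c_i(p)=\beta_i+\tfrac p2\sum_jA_{ij}+\E_p(Wy)_i.
\]
If $s=1$, the last term vanishes. Otherwise, by Lemma~\ref{lem:approx}, it is within $\Lambda e^{-5\Lambda}\le1/2$ of $\E_pP_i(\beta_p)$. Here $P_i$ is a polynomial of degree at most $D_{s-1}$ in the field of the earlier layers, and it does not depend on $p$. Since $\E_p\omega_j^l=p/(l+1)$ for $l\ge1$, the function $\E_pP_i(\beta_p)$ is a polynomial in $p$ of degree at most $D_{s-1}E_{s-1}=E_s$.

So the right side of the display is within $1/2$ of a polynomial $Q_i(p)$ of degree at most $E_s$. At $p=0$ the right side equals $m_i$. The choice $c_i(p)=Q_i(0)-Q_i(p)$ therefore has the required property.

It follows that every $\beta_p$ is centered, and that it stays centered when one $\omega_j$ is fixed to $0$ or $1$.

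\step{Proof of (b), extrapolation to $p=0$}
Let $\psi_j(p)$ be the mean of $F(\beta_p)$ with $\omega_j$ fixed to $1$, minus its mean with $\omega_j$ fixed to $0$. We need to bound $|\psi(0)|$. By the fundamental theorem of calculus,
\[
 p\,\psi_j(p)=\E_p\big[\mathbf 1\{\omega_j\ne0\}\,\langle a_j,\nabla F(\beta_p)\rangle\big].
\]
Hence $|p\,\psi(p)|\le\E_p|A^{\top}\nabla F(\beta_p)|\le2\Lambda^3\kappa$, by \eqref{eq:grad2}.

Apply Lemma~\ref{lem:approx} to $f$ and count degrees as above. This gives a vector $\tilde\psi(p)$ of polynomials of degree at most $E_{t+1}$ with $|\psi-\tilde\psi|\le2\sqrt n\,e^{-5\Lambda}\le1$ on $[0,1]$. Markov's inequality states that $|g'(0)|\le2(\deg g)^2\max_{[0,1]}|g|$ for every real polynomial $g$. We apply it to $g(p)=p\langle\theta,\tilde\psi(p)\rangle$ for each unit vector $\theta$, and obtain
\[
 |\psi(0)|\le1+2(E_{t+1}+1)^2(2\Lambda^3\kappa+1)\le\kappa^{60}=\kappa_t.\qedhere
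\]
\end{proof}

\section{Part II: Concentration below the Kesten--Stigum Bound}\label{sec:II}

For labelings $x,x'$ of the leaves and $w\in L_r$, let $x^w$ agree with $x'$ on $L(w)$ and with $x$ elsewhere. The \emph{sensitivity} of a function $\Phi$ of the leaves is defined by
\[
 \sens(\Phi)^2=\max_{x,x'}\sum_{w\in L_r}\big(\Phi(x)-\Phi(x^w)\big)^2.
\]

\subsection{Small heights}
The two lemmas of this subsection use only ergodicity.

\begin{lemma}\label{lem:overlap}
For each vertex $u$ of height at least $r$, there is a probability measure $\nu_u$ such that $|\mu_{u,a}G-\nu_uG|^2\le C\Var_{u,a}G$ for all $a$ and all complex functions $G$ of $x_{L(u)}$.
\end{lemma}

\begin{proof}
Let $\nu_u$ be the law of the leaves when every vertex $r$ levels below $u$ has label $1$. Choose a path $a=a_0,a_1,\dots,a_r=1$ of positive probability for $M$. Given $X_u=a$, with probability at least $c$ every vertex $j$ levels below $u$ has label $a_j$, for all $j\le r$. Thus $\mu_{u,a}\ge c\,\nu_u$, and
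\[
 |\nu_uG-\mu_{u,a}G|^2\le\nu_u|G-\mu_{u,a}G|^2\le c^{-1}\Var_{u,a}G.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:crude}
There is $C_1$ such that for $h\ge r$ and $\zeta\in[q]^{L_h}$, every function $\Phi$ is $e^{C_1h}\sens(\Phi)$-subgaussian under $\mu_\zeta$.
\end{lemma}

\begin{proof}
For $u$ of height $h\ge r$, let $\Gamma_uG(x)=\sum_w\max_{x'}(G(x)-G(x^w))_+^2$, where $w$ runs over the vertices of $L_r$ in the subtree of $u$. We claim that
\begin{equation}\label{eq:poinc}
 \Var_{u,a}G\le(1+C)^{h-r}\mu_{u,a}(\Gamma_uG),
\end{equation}
with $C$ as in Lemma~\ref{lem:overlap}. For $h=r$ this follows from $\Var G\le\E(G-\min G)^2$. For $h>r$, the measure $\mu_{u,a}$ is the product, over the children $v$ of $u$, of the mixtures $\sum_bM_{ab}\mu_{v,b}$. By Lemma~\ref{lem:overlap}, the variance under such a mixture is at most
\[
 \sum_bM_{ab}\,\mu_{v,b}(G-\nu_vG)^2\le(1+C)\sum_bM_{ab}\Var_{v,b}G.
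\]
The Efron--Stein inequality and induction on $h$ give \eqref{eq:poinc}.

If every atom of a finite probability space has mass at least $p_*$, then Rothaus's lemma \cite{Rot85} gives
\[
 \Ent(G^2)\le\Ent\big((G-\E G)^2\big)+2\Var G\le(2+\log(1/p_*))\Var G.
\]
For $\mu_{u,a}$, the quantity $\log(1/p_*)$ is at most a constant times the size of the subtree. So $\Ent_{u,a}(G^2)\le e^{Ch}\mu_{u,a}(\Gamma_uG)$. Tensorize this over $u\in L_h$ and take $G=e^{\theta\Phi/2}$. Since $(G(x)-G(x^w))_+\le\frac{|\theta|}2G(x)|\Phi(x)-\Phi(x^w)|$, we get
\[
 \Ent_{\zeta}(e^{\theta\Phi})\le e^{Ch}\theta^2\sens(\Phi)^2\,\mu_\zeta(e^{\theta\Phi}).
\]
Herbst's argument \cite[Proposition 6.1]{BLM13} completes the proof.
\end{proof}

\subsection{Low degree gives concentration}

\begin{defi}
Let $\eta=(e^{-\varepsilon\ell}/N)^{1/2}$. A function $\Phi$ is \emph{locally of degree $D$} if the following holds for every $h\ge h(D)$ and every $\zeta\in[q]^{L_h}$. There is a function $P$ of degree at most $D$ such that $\|\Phi-P\|_{L^2(\mu_{\zeta'})}\le\eta$ for all neighbors $\zeta'$ of $\zeta$, including $\zeta$ itself.
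\end{defi}

We must let $P$ depend on $\zeta$, because distant boundary conditions put the neurons of a network at very different operating points.

\begin{theor}\label{thm:conc}
Suppose $d\lambda^2<1$. There is $C_2$ such that the following holds. Let $\Phi$ be locally of degree $D\ge2$, and put $K=D^{C_2}(1+\sens(\Phi))$. Then for all $h\ge h(D)$ and all neighbors $\zeta,\zeta'\in[q]^{L_h}$, the function $\Phi$ is $K$-subgaussian under $\mu_\zeta$, and $|\mu_\zeta\Phi-\mu_{\zeta'}\Phi|\le K$.
\end{theor}

\begin{proof}
Define
\[
 V_{h(D)}=e^{2C_1h(D)}(1+\sens(\Phi))^2,\qquad V_{h+1}=(1+16e^{-\varepsilon h})V_h.
\]
The product $\prod_h(1+16e^{-\varepsilon h})$ converges. So for a suitable $C_2$ we have $1\le V_h\le K^2/16$ for all $h$. We show by induction that $\Phi$ is $\sqrt{V_h}$-subgaussian under every $\mu_\zeta$ with $\zeta\in[q]^{L_h}$. The case $h=h(D)$ is Lemma~\ref{lem:crude}. Assume the statement at height $h$.

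\step{The influence of the labels at height $h$}
Fix $\zeta$, and let $P$ be its approximant. For $u\in L_h$, let $P_u$ be the function of $x_{L(u)}$ obtained by averaging $P$ over all other subtrees according to $\mu_\zeta$. It has degree at most $D$. Since $\mu_\zeta$ is a product measure, the functions $P_u-\mu_\zeta P$ are projections of $P$ onto mutually orthogonal subspaces. Hence
\[
 \sum_u\Var_{u,\zeta_u}P_u\le\Var_\zeta P\le(\sqrt{V_h}+\eta)^2\le4V_h.
\]
For each $u$, let $\zeta^u$ be any configuration that agrees with $\zeta$ off $u$. If its label at $u$ is $b$, then $\mu_{\zeta^u}P=\mu_{u,b}P_u$. By \eqref{eq:HM},
\[
 |\mu_\zeta\Phi-\mu_{\zeta^u}\Phi|\le2\eta+\big(e^{-\varepsilon h}\Var_{u,\zeta_u}P_u\big)^{1/2}.
\]
Squaring and summing,
\begin{equation}\label{eq:influence}
 \sum_{u\in L_h}(\mu_\zeta\Phi-\mu_{\zeta^u}\Phi)^2\le8N\eta^2+8e^{-\varepsilon h}V_h\le16e^{-\varepsilon h}V_h.
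\end{equation}
In particular, this proves the assertion about neighbors at height $h$.

\step{Moving up one level}
Fix the labels at height $h+1$. The labels $\zeta$ at height $h$ are then independent. Given $\zeta$, the function $\Phi$ is $\sqrt{V_h}$-subgaussian with mean $\mu_\zeta\Phi$. By \eqref{eq:influence} and Fact~\ref{fact}(c), this mean is $(16e^{-\varepsilon h}V_h)^{1/2}$-subgaussian. Fact~\ref{fact}(b) gives the statement at height $h+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We use the normalization of Section~\ref{sec:param}. The field is now $\beta=Ux+\mathbf b$.

\step{Choice of parameters}
Let $C_3=\max\{60,C_2+3\}$ and $D_0=\Lambda$. For $s\ge1$ let $K_s=D_{s-1}^{C_3}$, and define $D_s$ by \eqref{eq:D}. Then $D_s\ge D_{s-1}^{60}$, so $\kappa_s\le D_s$.

In case (i) we have $D_s=D_{s-1}^{5C_3+1}$. In case (ii) we have $D_s\le D_{s-1}^{(C_3+1)12^s}$. Thus, in the two cases respectively,
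\[
 \log D_k\le(5C_3+1)^k\log\Lambda,\qquad \log D_k\le(12C_3+12)^{k^2}\log\Lambda.
\]
By \eqref{eq:Lambda}, a large choice of $C_\star$ gives $\log D_k\le\ell/C_0$. Hence $h(D_k)\le\ell$ and $\kappa_k\le D_k\le e^\Lambda$, so the results of Part I apply.

\step{The induction}
We prove the following statement for $s=1,\dots,k$.
\begin{itemize}
\item[$(*)_s$] For all $h\ge h(D_{s-1})$ and $\zeta\in[q]^{L_h}$, the vector $z_{I_s}$ is $K_s$-subgaussian when $x\sim\mu_\zeta$. Replacing $\zeta$ by a neighbor changes each $\E z_i$, $i\in I_s$, by at most $K_s$.
\end{itemize}
Assume the statements for all earlier layers, and let $\theta\in\R^{I_s}$ be a unit vector. Up to an additive constant,
\[
 \langle\theta,z_{I_s}\rangle=\Lambda\big(\langle v_0,x\rangle+f\big),
\]
where $|v_0|\le1$ and $f$ is a statistic of the first $s-1$ layers. Put $\Phi(x)=\langle v_0,x\rangle+F(Ux+\mathbf b)$.

First we bound the sensitivity of $\Phi$. The vectors $x^w-x$, $w\in L_r$, have disjoint supports and norms at most $\sqrt{2Rd^r}\le\Lambda$. So the matrix with columns $U(x^w-x)$ has norm at most $\Lambda^2$. Proposition~\ref{prop:sens}(b) gives $\sens(\Phi)\le\Lambda+\kappa_{s-1}\le2\kappa_{s-1}$.

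Next, $\Phi$ is locally of degree $D_{s-1}$. This is clear for $s=1$, when $\Phi$ is linear. For $s>1$, fix $\zeta$ at a height $h\ge h(D_{s-1})$, and let $m$ be the mean of $z$ under $\mu_\zeta$. By $(*)_1,\dots,(*)_{s-1}$, the field is centered for the first $s-1$ layers under $\mu_{\zeta'}$, for every neighbor $\zeta'$ of $\zeta$. Lemma~\ref{lem:approx} gives one polynomial that approximates $F$ under all these laws, with error at most $e^{-5\Lambda}\le\eta$. Since $\beta$ is affine in $x$, its degree in the leaves is at most $D_{s-1}$.

Theorem~\ref{thm:conc} therefore applies to $\Phi$ with $K\le3\kappa_{s-1}D_{s-1}^{C_2}$. Given $x$, the variable $f$ is $\kappa_{s-1}$-subgaussian by Proposition~\ref{prop:sens}(a). So both the subgaussian constant of $\langle\theta,z_{I_s}\rangle$ and the change of its mean between neighbors are at most
\[
 4\Lambda\kappa_{s-1}D_{s-1}^{C_2}\le D_{s-1}^{C_2+3}\le K_s.
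\]
This proves $(*)_s$.

\step{Final bound}
Take $h=\ell$. Any two root labels are neighbors. So, with $m$ the mean of $z$ under $\mu_1$, the field is centered for the whole network under every $\mu_a$.

Let $\mathcal A$ be a measurable set and $\Phi(x)=\PP(Y\in\mathcal A\mid x)$. The indicator of $\{Y\in\mathcal A\}$ is a test. Lemma~\ref{lem:approx} gives $P$ of degree at most $D_k$ with $\|\Phi-P\|_{L^2(\mu_a)}\le e^{-5\Lambda}$ for all $a$. Since $0\le\Phi\le1$, we have $\Var_aP\le1$. By \eqref{eq:HM},
\[
 |\mu_a\Phi-\mu_b\Phi|\le2e^{-5\Lambda}+e^{-\varepsilon\ell/2}\le e^{-c\ell}.
\]
Taking the supremum over $\mathcal A$ proves the theorem.
\end{proof}

\section{One Hidden Layer}\label{sec:one}

Here the randomness in the last levels of the tree plays the role of the noise.

\begin{proof}[Proof of Theorem \ref{thm:one}]
\step{Reduction to products}
Summation by parts writes $f$ as a constant plus a combination of functions $\mathbf 1\{\langle w,x\rangle\ge t\}$, with coefficients of $\ell_1$ norm at most $V$. Each of these threshold functions can be written with integer weights of size $2^{O(N\log N)}$ \cite{Mur71}. The indicator of an interval of $Q\ge2$ integers equals $s\mapsto\int_0^1e^{2\pi i\theta s}\mathcal D(\theta)\,d\theta$, where the Dirichlet kernel $\mathcal D$ has $L^1$ norm $O(\log Q)$.

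So up to a constant, $f$ is a mixture, with total mass at most $CN^2V$, of functions
\[
 \chi(x)=\prod_{v\in L}\chi_v(x_v),\qquad|\chi_v|=1.
\]

\step{Approximating one product}
For $u\in L_r$, let $\psi_u(a)=\mu_{u,a}\big(\prod_{v\in L(u)}\chi_v\big)$ and $\delta_u^2=\max_a(1-|\psi_u(a)|^2)$. Then
\[
 \Psi:=\E[\chi\mid X_{L_r}]=\prod_{u\in L_r}\psi_u(X_u).
\]
We claim that for every $n\ge1$, some function of $X_{L_r}$ of degree at most $Cn$ is within $e^{-n}$ of $\Psi$ in $L^2$, conditionally on each root label.

Below each vertex of $L_{2r}$, select a vertex $u\in L_r$ with the largest $\delta_u$. Given $X_{L_{2r}}$, the selected labels are independent, and each takes every value with probability at least $c$. Hence $\E[|\Psi|^2\mid X_\rho]\le\exp(-c\sum_u\delta_u^2)$. The zero function therefore proves the claim unless $\sum_u\delta_u^2\le Cn$, which we now assume.

The product defining $\psi_u(a)$ has variance $1-|\psi_u(a)|^2$. By Lemma~\ref{lem:overlap}, $|\psi_u(a)-\psi_u(b)|\le C\delta_u$. Call $u$ \emph{exceptional} if $\delta_u$ exceeds a small constant; there are at most $Cn$ such vertices. For every other $u$ we can write $\psi_u=e^{\theta_u}$, with $\operatorname{Re}\theta_u\le0$ and $|\theta_u(a)-\theta_u(b)|\le C\delta_u$.

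Let $Z$ be the sum of $\theta_u(X_u)$ over the non-exceptional $u$, and let $z_0=\E[Z\mid X_\rho=1]$. On the tree with its last $r$ levels removed, the real and imaginary parts of $Z$ have degree $1$ and sensitivity at most $C\sqrt n$. By Theorem~\ref{thm:conc}, $\|Z-z_0\|_p\le C\sqrt{np}$ under each root label. So the Taylor polynomial of $e^{Z-z_0}$ of degree $n'$ has $L^2$ error at most
\[
 \sum_{j>n'}\frac{\|Z-z_0\|_{2j}^j}{j!}\le\sum_{j>n'}\big(C\sqrt{n/j}\big)^j\le e^{-n},
\]
provided $n'$ is a large constant times $n$. Multiply this polynomial by $e^{z_0}$ and by the exceptional factors, all of which have modulus at most $1$. This proves the claim.

\step{Conclusion}
Take $n=e^{c'\ell}$, with $c'$ so small that $h(Cn)\le\ell-r$. Integrate the approximations over the mixture and take real parts. This gives a function $P$ of $X_{L_r}$, of degree at most $Cn$, which is within $\eta'=CN^2Ve^{-n}$ of $\E[f\mid X_{L_r}]$ in $L^2$ under each root label. Conditional expectation does not increase variance. So \eqref{eq:HM} on the truncated tree gives
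\[
 |\mu_af-\mu_bf|\le e^{-\varepsilon(\ell-r)/2}(\Var_af)^{1/2}+3\eta'.
\]
Square this, average over independent $a,b\sim\pi$, and use $\sum_a\pi_a\Var_af\le\Var f$.
\end{proof}

\section{Upper Bounds and the Barrier}\label{sec:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Part (a) uses the estimator of \cite{KS66}. Let $\phi$ be an eigenvector of $M$ with eigenvalue $\lambda_*$, where $|\lambda_*|=\lambda$. It is not constant, so after multiplying it by a scalar we may assume $\operatorname{Re}\phi(a)\ne\operatorname{Re}\phi(b)$ for some $a,b$. The sums
\[
 Z_j=(d\lambda_*)^{-j}\sum_{v\in L_{\ell-j}}\phi(X_v)
\]
form a martingale whose increments have variance $O((d\lambda^2)^{-j})$. Given the root, $Y=\operatorname{Re}Z_\ell+\xi$ thus has mean $\operatorname{Re}\phi(X_\rho)$ and bounded variance. This bounds the total variation distance from below. The weight vector has norm $O((d\lambda^2)^{-\ell/2})$.

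For (b), BP computes the likelihoods $p_u(a)=\prod_v\sum_bM_{ab}p_v(b)$, where $v$ runs over the children of $u$. Run this recursion in floating point with $O(\ell)$ bits of mantissa and exponent. All numbers are nonnegative and there are $e^{O(\ell)}$ operations, so the relative error at the root can be made $o(1)$. We output the one-hot code of a maximizer of the computed values of $\pi_ap_\rho(a)$.

Addition, multiplication, comparison and shifts have threshold circuits of constant depth and polynomial size and weights \cite{CSV84}. So each vertex needs constant depth and $\ell^{O(1)}$ gates, with fan-in, fan-out and integer weights of size $\ell^{O(1)}$. Use half-integer thresholds, and multiply all weights and biases by $\ell$. With probability $1-o(1)$ every noise variable is smaller than $\ell/4$ in absolute value, and then the computation is unaffected. By Schur's test the norm is $\ell^{O(1)}$.
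\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
The idea is that a label can be estimated from many disjoint subtrees. Adding these estimates increases the amplitude of the signal at no cost in norm. The amplitude can then be spent on simulating a circuit.

\step{A recursive estimator}
Following \cite{MP03,KM22}, take
\[
 M=\begin{pmatrix}1/2&0&1/2\\1/4&1/2&1/4\\0&1&0\end{pmatrix}.
\]
Every row of $M^2$ equals $(1/4,1/2,1/4)$, so $M$ is ergodic and $\lambda=0$. The rows of $M$ are at total variation distance at least $1/2$ from each other.

Let $g:[3]^{d_0}\to[3]$ return the index of the row nearest to the empirical distribution of its arguments. Suppose we have estimates of $d_0$ children of a vertex, obtained from their labels through independent channels, each wrong with probability at most $0.1$ for every label. If $d_0$ is a large constant, then $g$ returns the label of the vertex with probability at least $0.99$. By induction, the same holds for the $H$-fold iterate $g_H$ applied to estimates of the $d_0^H$ descendants in a $d_0$-ary subtree.

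\step{One block}
Encode labels by three bits, and read any word that is not one-hot as the label $1$. The family $(g_H)$ lies in $\NC$. If $\TC=\NC$, it has threshold circuits of constant depth with size and integer weights $2^{O(H)}$. For $H=1$ no assumption is needed. For integers $t$ we have $\mathbf 1\{t\ge1\}=t_+-(t-1)_+$, so these circuits are ReLU networks. We may take them to have no skip connections.

Let $w=d_0^{-H}/3600$, and let $[\theta,\theta+w]\subseteq[1/3,2/3]$. Pass each input through the ramp $t\mapsto\min\{1,(t-\theta)_+/w\}$, and clip each output to $[0,1]$. Call the resulting map $\mathcal C_H$. It is computed by a ReLU network of constant depth, with size and weights $2^{O(H)}$.

Since ReLU is positively homogeneous, we can scale the layers down one after another. Hence there is an integer $\alpha$, independent of $d$, $H$ and $\theta$, such that for every $S>0$ there is a network with the following properties.
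\begin{itemize}
\item All its matrices, including the linear readout, have norm at most $1$.
\item It maps $St$ to $S2^{-\alpha H}\mathcal C_H(t)$.
\item Perturbing each pre-activation by at most $S2^{-2\alpha H}$ changes each output by at most $0.01\,S2^{-\alpha H}$.
\end{itemize}
For the analysis, we truncate the noise in such a block at the level $S2^{-2\alpha H}$.

\step{One stage}
Let $d_1=2^{6\alpha}$, assume $d\ge d_0d_1$, and put $S_h=S_02^{2\alpha h}$. We maintain the following invariant at the current height $h$. Each $u\in L_h$ carries a vector $S_ht_u\in\R^3$, computed from its own leaves and its own noise by a copy of the same network, and
\[
 \PP\big(\|t_u-e_a\|_\infty>1/3\mid X_u=a\big)\le0.1\quad\text{for every }a,
\]
where $e_a$ is the one-hot code of $a$. This holds at $h=0$. We now pass from $h$ to $h+H$.

The interval $[1/3,2/3]$ contains at least $1/(4w)$ disjoint open intervals of length $w$, and there are nine pairs of a label and a coordinate. So we can choose $\theta$ such that, under each label, $t_u$ has a coordinate in $(\theta,\theta+w)$ with probability at most $36w=0.01\,d_0^{-H}$.

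Among the children of each vertex, fix $d_1$ disjoint groups of size $d_0$. For $v\in L_{h+H}$, choosing one group index for each of the $H$ levels below $v$ gives a $d_0$-ary subtree. These $d_1^H$ subtrees have disjoint sets of vertices at height $h$. Apply one block to each of them, and add the outputs with weight $d_1^{-H/2}$. This last map has norm $1$. The result is $S_{h+H}t_v$, where $t_v$ is within $0.01$, in each coordinate, of the average of the values of $\mathcal C_H$.

Given $X_v=a$, each of these values differs from $e_a$ with probability at most $0.02$. Here $0.01$ accounts for an input falling on a ramp, and $0.01$ for an error of $g_H$ applied to the inputs thresholded at $\theta$. By Markov's inequality, with probability at least $0.92$ at most a quarter of the values are wrong. In that case $\|t_v-e_a\|_\infty\le0.26$, so the invariant is preserved.

\step{Choice of the stages}
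Merge each readout and summation with the next weight matrix. All matrices then have norm at most $1$, apart from a factor $S_0$ in the first layer. The network has $N^{O(1)}$ neurons, and its depth is a constant times the number of stages. The output neurons read $S_\ell t_\rho$, and we guess the largest coordinate. Since $S_\ell\to\infty$, the output noise is negligible.

For (a), take $S_0=1$ and $H=1$ at every stage. For (b), take $S_0=1$ and $H=\min\{h+1,\ell-h\}$, which gives $O(\log\ell)$ stages. In both cases the truncation level is at least $2^{-2\alpha}$. With probability $1-o(1)$, noise of level $1/\ell$ never reaches it.

For (c), take $S_0=1$ and a single stage with $H=\ell$. For (d), take a single stage with $S_0=\ell\,2^{2\alpha\ell}$. The truncation level is then $\ell$, and with probability $1-o(1)$, noise of level $1$ never reaches it.
\end{proof}

\end{document}
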